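\documentclass[11pt,3p]{elsarticle}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{times}

\newcommand{\ints}{{\mathbb Z}}
\newcommand{\torus}{{\mathbb T}}
\DeclareMathOperator{\Fac}{Fact}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}

\begin{document}

\sloppy

\begin{frontmatter}

\title{Asymptotic Cyclic Complexity of Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cyclic complexity $c_x(n)$ of an infinite word $x$ is the number of conjugacy classes of its factors of length $n$. Cassaigne, Fici, Sciortino and Zamboni proved that if $x$ is Sturmian and $c_y(n)=c_x(n)$ for every $n$, then $y$ has the same factors as $x$, up to renaming letters. We show that equality on a set of lengths of density one is enough, and that for recurrent $y$ it is enough that $c_y(n)=c_x(n)+o(n)$. For arbitrary $y$, the difference $c_y-c_x$ is bounded if and only if a suffix of $y$ has the same factors as $x$, and it is $o(n)$ if and only if $y$ has all the factors of $x$ and only $o(n)$ others of length $n$. The error term $o(n)$ is optimal. We also classify the words with $c_y(n)\leq c_x(n)+o(n)$, and we prove that no Sturmian word has minimal cyclic complexity for the pointwise order on aperiodic words. Along the way we find the asymptotic cyclic complexity of every Sturmian word, which confirms a conjecture of Krawchuk and Rampersad on the Fibonacci word.
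\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $p_x(n)$ denote the number of factors of length $n$ of an infinite word $x$ over a finite alphabet. Morse and Hedlund \cite{MH38} showed that $p_x(n)\geq n+1$ for all $n$ unless $x$ is ultimately periodic. The words which attain this bound are the Sturmian words. Each of them codes a rotation of the circle by an irrational angle, its slope, and the slope determines the set $\Fac(x)$ of its factors \cite{MH40}. The function $p_x$, however, retains no information about the slope.

Cassaigne, Fici, Sciortino and Zamboni \cite{CFSZ} introduced the \emph{cyclic complexity} $c_x(n)$, which counts the factors of length $n$ up to conjugacy. They proved that $c_x$ is bounded only for ultimately periodic words, and they established the following rigidity theorem \cite[Theorem 2]{CFSZ}: if $x$ is Sturmian and $c_y(n)=c_x(n)$ for every $n$, then $\Fac(y)=\Fac(x)$ up to renaming letters. Their proof starts from the first length at which the two languages differ and produces a discrepancy at a nearby length. It therefore says nothing if finitely many values of $c_y$ are unknown, or if the values are known only approximately.

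Later work has gone in other directions. Charlier, Puzynina and Zamboni \cite{CPZ} extended the Morse-Hedlund theorem to arbitrary permutation groups, and Launer, Puzynina and Voloshinova \cite{LPV} studied the values taken by the resulting complexities. Bell and Shallit \cite{BS} and De Luca and Fici \cite{DF} counted the conjugacy classes which consist entirely of factors. Krawchuk and Rampersad \cite{KR} obtained lower bounds on $\limsup c_x(n)/n$ for the Thue-Morse and Fibonacci words and conjectured that they are sharp. Shallit \cite{Sh} settled the Thue-Morse case. To our knowledge, the rigidity theorem itself has not been strengthened.

In this paper we determine exactly which words have a cyclic complexity close to that of a Sturmian word.

\begin{theorem}\label{theor1}
Let $x$ be a Sturmian word and $y$ an infinite word. Up to renaming the letters of $y$:
\begin{enumerate}
\item $c_y(n)-c_x(n)=o(n)$ if and only if $\Fac(x)\subseteq\Fac(y)$ and $p_y(n)=n+o(n)$. In this case the factors occurring infinitely often in $y$ are exactly those of $x$. In particular, $\Fac(y)=\Fac(x)$ if $y$ is recurrent.
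\item $c_y(n)-c_x(n)$ is bounded if and only if some suffix of $y$ has the same factors as $x$.
\item $c_y(n)=c_x(n)$ for all large $n$ if and only if $\Fac(y)=\Fac(x)$.
\end{enumerate}
In each case it is enough that the condition on $c_y-c_x$ holds outside a set of integers of density zero.
\end{theorem}

Part 3 contains the theorem of \cite{CFSZ}, which we do not use. We deduce Theorem~\ref{theor1} from a classification which assumes only an upper bound on $c_y$. Write $\|t\|$ for the distance from $t$ to the nearest integer. For $\alpha$ irrational and $j\geq1$, let $x_{\alpha,j}$ be the binary word whose letter of index $i$ is $1$ if and only if $i\alpha \bmod 1$ lies in $[0,\|j\alpha\|)$. Up to renaming letters, a Sturmian word of slope $\alpha$ has the same factors as $x_{\alpha,1}$. We show in Proposition~\ref{prop:formula} that
\begin{equation}\label{eq:formula}
c_{x_{\alpha,j}}(n)=2n\min(\|n\alpha\|,\|j\alpha\|)+o(n).
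\end{equation}
Hence $\limsup c_x(n)/n=2\|\alpha\|$ for every Sturmian word $x$ of slope $\alpha$. For the Fibonacci word this value is $2/\varphi^2$, where $\varphi$ is the golden ratio, as conjectured in \cite{KR}.

\begin{theorem}\label{theor2}
Let $\alpha$ be irrational and $y$ an infinite word. Then $c_y(n)\leq 2n\|n\alpha\|+o(n)$ if and only if one of the following holds:
\begin{enumerate}
\item $c_y(n)=o(n)$;
\item for some $j\geq 1$ and up to renaming letters, $\Fac(x_{\alpha,j})\subseteq \Fac(y)$ and $p_y(n)=n+o(n)$.
\end{enumerate}
In the second case, the factors occurring infinitely often in $y$ are exactly those of $x_{\alpha,j}$, and $c_y(n)=c_{x_{\alpha,j}}(n)+o(n)$. It is enough that the inequality holds outside a set of density zero.
\end{theorem}

By \eqref{eq:formula}, if $x$ is Sturmian of slope $\alpha$, then the words with $c_y(n)\leq c_x(n)+o(n)$ are those of the first kind and those of the second kind with $\|j\alpha\|\leq\|\alpha\|$. Our last theorem shows that the error term in Theorem~\ref{theor1} cannot be enlarged, and that equality cannot be relaxed to an inequality.

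\begin{theorem}\label{theor3}
Let $x$ be a Sturmian word.
\begin{enumerate}
\item For every $\epsilon>0$ there is a uniformly recurrent, aperiodic, non-Sturmian binary word $y$ with $|c_y(n)-c_x(n)|\leq\epsilon n$ for all large $n$.
\item There is a uniformly recurrent, aperiodic, non-Sturmian binary word $y$ with $c_y(n)\leq c_x(n)$ for every $n$.
\end{enumerate}
\end{theorem}

We also answer a question raised in \cite[Section 4]{CFSZ}: two aperiodic words of linear factor complexity can share their cyclic complexity although their languages are not related by renaming or reversal.

Our method is to compare $c_y(n)$ with the number of factors of length $n+1$ whose first and last letters differ. Two ingredients come from earlier work. A forbidden factor lying across the cut of a circular word is used to separate conjugacy classes in \cite[Section 3]{CFSZ}, and conjugacy classes are followed along the Rauzy graph in \cite{DF}.

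\section{Basics}

Words are indexed from $0$, and $w[i,j]$ stands for $w_i\cdots w_j$. The \emph{rotations} of a word $w$ of length $n$ are the words $w^{(j)}=w[j,n-1]w[0,j-1]$, $0\leq j<n$. They form its conjugacy class. An infinite word is \emph{aperiodic} if it is not ultimately periodic, \emph{recurrent} if each factor occurs infinitely often, and \emph{uniformly recurrent} if each factor occurs with bounded gaps. A factor is \emph{right special} (resp.\ \emph{left special}) if it has two different extensions by one letter on the right (resp.\ left), and \emph{bispecial} if it is both. For standard facts on Sturmian words see \cite[Chap.~2]{Lo}. We use the theorem of Fine and Wilf \cite{FW}: a word of length at least $q+q'$ with periods $q$ and $q'$ has period $\gcd(q,q')$.

When an infinite word $y$ over a finite alphabet $A$ is fixed, we write $L_n$ for its set of factors of length $n$, and we put $p=p_y$, $c=c_y$ and $s(n)=p(n+1)-p(n)$. Every factor extends to the right, and at most one factor of each length fails to extend to the left. Hence $L_n$ contains at most $s(n)$ right special and at most $s(n)+1$ left special factors.

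We write $f(n)=o^*(n)$ if, for every $\epsilon>0$, the set of $n$ with $|f(n)|>\epsilon n$ has density zero. This holds whenever $f(n)=o(n)$ outside a set of density zero, and it is preserved by finite sums and bounded shifts of $n$. An inequality $f\leq g+o^*(n)$ means that $\max(f-g,0)=o^*(n)$.

\begin{lemma}\label{lem:ext}
Suppose that $p(n)=o(n^2)$, and fix $R$. For $n-R\leq k\leq n$, $0\leq h\leq n-k$ and $S\subseteq L_k$, the number of $w\in L_n$ with $w[h,h+k-1]\in S$ is $|S|+o^*(n)$, uniformly in $k$, $h$ and $S$.
\end{lemma}

\begin{proof}
The image of the map $w\mapsto w[h,h+k-1]$ from $L_n$ to $L_k$ misses at most $h$ words. Applying this to $S$ and to its complement, we see that the number in question lies between $|S|-h$ and $|S|+p(n)-p(k)+h$. Since $\sum_{n<N}s(n)\leq p(N)=o(N^2)$, we have $s(n)=o^*(n)$. Hence $p(n)-p(n-R)=o^*(n)$.
\end{proof}

From now on $\alpha$ is irrational. Let $\torus=\mathbb R/\ints$, and let $|Z|$ denote the Lebesgue measure of $Z\subseteq\torus$. If $Z$ is a union of a bounded number of arcs, then $N|Z|+o(N)$ of the points $t+i\alpha$, $0\leq i<N$, lie in $Z$, uniformly in $t$ and $Z$. We refer to this fact as \emph{equidistribution}.

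A \emph{step function} is a map $\phi:\torus\to A$ which is constant on each arc of a finite partition into arcs of the form $[t,t')$. Its discontinuities are called \emph{jumps}. Its \emph{coding} is the uniformly recurrent word $x_\phi=\phi(0)\phi(\alpha)\phi(2\alpha)\cdots$, whose factors of length $n$ are the words
\[
\phi_n(t)=\phi(t)\phi(t+\alpha)\cdots\phi(t+(n-1)\alpha),\qquad t\in\torus.
\]
Translating $\phi$ does not change this set of factors. Suppose that $\phi$ is not constant. Then $x_\phi$ is aperiodic, and we let $\gamma(\phi)$ be the least length of an arc between consecutive jumps. We will use the following observation twice:
\begin{equation}\label{eq:sep}
\text{if $(t,t']$ is shorter than $\gamma(\phi)$ and contains a jump, then $\phi(t)\neq\phi(t')$.}
\end{equation}

The next lemma is classical (see \cite{AB,Ro}). We include the short proof.

\begin{lemma}\label{lem:cells}
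Let $\phi$ be the indicator function of $I=[0,\beta)$, where $0<\beta\leq1/2$. For large $n$, the factors of length $n$ of $x_\phi$ correspond bijectively to the arcs cut out by
\[
P_n=\{-i\alpha,\ \beta-i\alpha \mid 0\leq i<n\}.
\]
Their number is $n+j$ if $\beta=\|j\alpha\|$ with $j\geq1$, and $2n$ if $\beta$ is not of this form.
\end{lemma}

\begin{proof}
The map $\phi_n$ is constant on each of these arcs. Let $t,t'$ lie in different arcs. If $\|t-t'\|<\beta$, then $\phi_n(t)\neq\phi_n(t')$ by \eqref{eq:sep}. Otherwise $t+i\alpha\in I$ implies $t'+i\alpha\notin I$, and for large $n$ there is always such an $i<n$. It remains to count the points of $P_n$, which gives the stated values.
\end{proof}

\begin{lemma}\label{lem:special}
Let $\phi$ be a nonconstant step function and $y$ a word with $p(n)=o(n^2)$. Let $Z_m$ be the set of $t\in\torus$ such that $\phi_m(t-m\alpha)$ is a right special factor of $y$. Then $\inf_m|Z_m|=0$.
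\end{lemma}

\begin{proof}
Cut $\torus$ into $C$ arcs, each shorter than $\gamma(\phi)$. Let $q$ be the denominator of a convergent of $\alpha$, so that any $q$ consecutive points of an orbit meet every arc longer than $3/q$. Let $m\geq q$. By \eqref{eq:sep}, applied along the orbit of a jump, two points of one of the $C$ arcs which have the same image under $\phi_m$ are at distance at most $3/q$. Thus each fibre of $\phi_m$ has measure at most $3C/q$. Some $m\in[q,2q)$ satisfies $s(m)\leq p(2q)/q$. For this $m$ we get $|Z_m|\leq 3Cp(2q)/q^2$, which tends to $0$ as $q\to\infty$.
\end{proof}

\section{Cyclic Complexity Counts Mismatches}

Fix an infinite word $y$. A \emph{mismatch} is a factor whose first and last letters differ. We set
\[
E_n=\{u\in L_{n+1}\mid u_0\neq u_n\},\qquad e(n)=|E_n|,\qquad F(N)=\sum_{n<N}e(n).
\]
For $1\leq m\leq n$, we say that $u\in E_n$ is \emph{right $m$-regular} if $u[n-m,n-1]$ is not right special, and \emph{left $m$-regular} if $u[1,m]$ is not left special.

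\begin{lemma}\label{lem:reg}
Let $1\leq m\leq n$.
\begin{enumerate}
\item If $y$ is aperiodic, then $c(n)\leq e(n)$.
\item If $u\in E_n$ is right $m$-regular and $w=u[0,n-1]$, then $w^{(j)}\notin L_n$ for $1\leq j\leq n-m$.
\item Each conjugacy class contains the prefix of length $n$ of at most $n/(n-m+1)$ right $m$-regular words of $E_n$, and hence of at most one if $m\leq n/2$. The same holds for suffixes of left $m$-regular words.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $i$, let $i'\geq i$ be least with $y_{i'}\neq y_{i'+n}$. It exists when $y$ is aperiodic. Then $y[i,i+n-1]$ is conjugate to the prefix of length $n$ of the mismatch $y[i',i'+n]$. This proves part 1.

For part 2, let $r=u[n-m,n-1]$. Since $ru_n$ is a factor and $r$ is not right special, $ru_0$ is not a factor. But $ru_0$ occurs in each of the rotations listed.

For part 3, fix a word $W$ in the class. A right $m$-regular mismatch is determined by its prefix of length $n$. To each such prefix in the class assign an index $j\in\ints/n\ints$ for which it equals $W^{(j)}$. By part 2, the corresponding sets $\{j,\ldots,j+n-m\}$ are pairwise disjoint in $\ints/n\ints$, which gives the bound. The left version is symmetric.
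\end{proof}

\begin{proposition}\label{prop:formula}
Formula \eqref{eq:formula} holds for every $j\geq1$.
\end{proposition}

\begin{proof}
Take $y=x_{\alpha,j}=x_\phi$ and $\beta=\|j\alpha\|$. By Lemma~\ref{lem:cells}, for large $n$ the words of $E_n$ correspond to the arcs of $P_{n+1}$ contained in $\{t\mid\phi(t)\neq\phi(t+n\alpha)\}$. This set is a union of two arcs of length $\min(\|n\alpha\|,\beta)$ with endpoints in $P_{n+1}$. Moreover, $P_{n+1}$ consists of $n+j+1$ consecutive points of one orbit. By equidistribution,
\[
e(n)=2n\min(\|n\alpha\|,\beta)+o(n).
\]
Fix $m$. The words of $E_n$ which are not right $m$-regular correspond to arcs contained in $Z_m-n\alpha$, so there are at most $n|Z_m|+o(n)$ of them. By Lemma~\ref{lem:reg},
\[
e(n)-n|Z_m|-o(n)\leq c(n)\leq e(n).
\]
By Lemma~\ref{lem:special}, $|Z_m|$ can be made arbitrarily small.
\end{proof}

For a general word, a single class can account for many mismatches, notably when $y$ contains long periodic stretches. We now show that when $p(n)=o(n^2)$ and $c(n)=O(n)$, this costs only a constant factor for most $n$. The tool is the fact that a mismatch gives rise to many longer ones.

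\begin{lemma}\label{lem:spread}
Let $t\geq1$, and let $U\subseteq\bigcup_{n<N}E_n$ be a set of words having at most $k$ different lengths. Suppose that each $v\in\bigcup_{n<N+2t}E_n$ has at most $\rho$ prefixes in $U$, at most $\rho$ suffixes in $U$, and at most $\rho'$ occurrences of words of $U$. Then
\[
|U|\leq kt+\left(\frac{2\rho}{t}+\frac{\rho'}{t^2}\right)F(N+2t).
\]
In particular, for all $n,t\geq1$,
\begin{equation}\label{eq:single}
e(n)\leq t+\frac{5}{t}F(n+2t+1).
\end{equation}
\end{lemma}

\begin{proof}
All but at most $kt$ words $u\in U$ have an occurrence $y[i,i+n]$ with $i\geq t$. Fix one for each such $u$. For $1\leq a,b\leq t$, at least one of the three words
\[
y[i,i+n+b],\qquad y[i-a,i+n],\qquad y[i-a,i+n+b]
\]
is a mismatch. Indeed, if the first two are not, then $y_{i-a}=y_{i+n}\neq y_i=y_{i+n+b}$. Assign one such mismatch to the triple $(u,a,b)$. A given $v$ is assigned to at most $\rho t$ triples in the first way, $\rho t$ in the second and $\rho'$ in the third. Hence $(|U|-kt)t^2\leq(2\rho t+\rho')F(N+2t)$.

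For \eqref{eq:single}, take $U=E_n$, $N=n+1$, $k=\rho=1$ and $\rho'=3t$.
\end{proof}

\begin{proposition}\label{prop:compare}
Suppose that $p(n)=o(n^2)$ and that $c(n)\leq 2n$ outside a set of density zero. Then $e(n)=O(n)$ and $e(n)\leq 20c(n)+o^*(n)$.
\end{proposition}

\begin{proof}
Let $\ell$ be large and consider the integers $n$ with $5\ell\leq n<10\ell$. Call $u\in E_n$ \emph{singular} if $u[\ell,n-1]$ is right special and $u[1,n-\ell]$ is left special. Every other word of $E_n$ is right or left $(n-\ell)$-regular. By Lemma~\ref{lem:reg}, there are at most $20c(n)$ of these. Let $S(\ell)$ be the total number of singular mismatches for $n$ in this range. We claim that
\begin{equation}\label{eq:singular}
S(\ell)\leq o(\ell^2)+o(1)F(12\ell).
\end{equation}

Choose $m\in[3\ell,4\ell)$ with $s(m)\leq p(4\ell)/\ell$. The \emph{head} of a singular word $u\in E_n$ is $u[1,m]$, and its \emph{tail} is $u[n-m,n-1]$. Since $m\leq n-\ell$, the head is left special and the tail is right special. We separate two cases.

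\medskip

\emph{Case 1: the head or the tail has a period at most $\ell$.} By the theorem of Fine and Wilf, a word of length $m$ having a period at most $\ell$ is determined by its last $2\ell$ letters, and also by its first $2\ell$ letters. So if the head has such a period, then $u$ is determined by $u_0$, $u_n$ and the right special factor $u[\ell,n-1]$. If the tail has such a period, then $u$ is determined by $u_0$, $u_n$ and the left special factor $u[1,n-\ell]$. The number of words in this case is thus at most
\[
|A|^2\sum_{5\ell\leq n<10\ell}\bigl(2s(n-\ell)+1\bigr)\leq|A|^2\bigl(2p(9\ell)+5\ell\bigr)=o(\ell^2).
\]

\emph{Case 2: neither has a period at most $\ell$.} Let $U$ be the set of these words. Two occurrences of the same head, or of the same tail, are more than $\ell$ apart. Hence a word of length at most $12\ell$ contains at most $\sigma=12(p(4\ell)/\ell+1)$ occurrences of heads, and at most $\sigma$ occurrences of tails. Note that $\sigma=o(\ell)$. An occurrence of a word of $U$ is determined by the positions of its head and its tail. We can therefore apply Lemma~\ref{lem:spread} with
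\[
N=10\ell,\qquad k=5\ell,\qquad \rho=\sigma,\qquad \rho'=\sigma^2,\qquad t=\lceil\sqrt{\sigma\ell}\,\rceil.
\]
Since $t=o(\ell)$ and $\sigma=o(t)$, we get $|U|\leq o(\ell^2)+o(1)F(12\ell)$. This proves \eqref{eq:singular}.

\medskip

Only $o(\ell)$ integers $n$ in our range have $c(n)>2n$. For each of them, \eqref{eq:single} gives $e(n)\leq\ell+5F(12\ell)/\ell$. Summing over the whole range, we obtain
\[
F(10\ell)-F(5\ell)\leq O(\ell^2)+o(1)F(20\ell).
\]
Put $g_k=F(5\cdot2^k)/4^k$ and take $\ell=2^k$. There is a constant $C>0$ such that, for all large $k$,
\[
4g_{k+1}\leq g_k+C+\tfrac12g_{k+2}.
\]
If $g_{k+1}\geq\max(g_k,C)$ for one such $k$, then $g_{k+2}\geq4g_{k+1}$, and by induction the sequence grows at least like $4^k$. This is impossible, since $F(N)\leq Np(N)$ gives $g_k=O(2^k)$. Hence $(g_k)$ is bounded, that is, $F(N)=O(N^2)$.

Now \eqref{eq:single} with $t=n$ gives $e(n)=O(n)$. Also, \eqref{eq:singular} becomes $S(\ell)=o(\ell^2)$, so the number of singular words of $E_n$ is $o^*(n)$.
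\end{proof}

\section{Cyclic Complexity Detects Rotations}

In this section we prove Theorem~\ref{theor2}. We work under the hypothesis
\begin{equation}\tag{$*$}\label{hyp}
c(n)\leq 2n\|n\alpha\|+o^*(n).
\end{equation}

\begin{lemma}\label{lem:H}
Assume \eqref{hyp}. Then $p(n)=o(n^2)$, $e(n)=O(n)$ and $e(n)\leq40n\|n\alpha\|+o^*(n)$.
\end{lemma}

\begin{proof}
Let $\epsilon>0$. The set of $n$ with $\|n\alpha\|<\epsilon$ has positive density. So for large $N$ there is $n\in[N,2N]$ with $c(n)\leq3\epsilon n$, and then $p(N)\leq p(n)\leq nc(n)\leq12\epsilon N^2$. The other assertions follow from Proposition~\ref{prop:compare}.
\end{proof}

\begin{proposition}\label{prop:find}
Assume \eqref{hyp}, and suppose that $c(n)$ is not $o(n)$. Then $\Fac(x_\phi)\subseteq\Fac(y)$ for some nonconstant step function $\phi$.
\end{proposition}

\begin{proof}
The word $y$ is aperiodic, so $e(n)$ is not $o(n)$ by Lemma~\ref{lem:reg}. If we had $e(n)=o^*(n)$, then $e(n)=O(n)$ would give $F(N)=o(N^2)$, and \eqref{eq:single} with $t=\lceil\epsilon n\rceil$, for arbitrary $\epsilon>0$, would give $e(n)=o(n)$. Hence for some $\delta>0$ the set $G=\{n\mid e(n-1)\geq\delta n\}$ has positive upper density.

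For positions $i,j<n$, let $d(i,j)$ be the number of $w\in L_n$ with $w_i\neq w_j$. This function satisfies the triangle inequality. Write $\bar\imath=n-1-i$ for positions counted from the end. By Lemmas~\ref{lem:ext} and~\ref{lem:H}, for fixed $h$ and $i$,
\begin{equation}\label{eq:far}
d(h,\bar\imath)=e(\bar\imath-h)+o^*(n)\leq40n\|(\bar\imath-h)\alpha\|+o^*(n).
\end{equation}
For every $\eta>0$ there is $R(\eta)$ such that each point of $\torus$ is at distance less than $\eta$ from some $h\alpha$ with $0\leq h<R(\eta)$. Fix $i,j$, and for each $n$ choose $h<R(\eta)$ with $\|(\bar\imath-h)\alpha\|<\eta$. We have $d(\bar\imath,\bar\jmath)\leq d(h,\bar\imath)+d(h,\bar\jmath)$. Applying \eqref{eq:far} and letting $\eta\to0$, we get
\begin{equation}\label{eq:upper}
d(\bar\imath,\bar\jmath)\leq40n\|(i-j)\alpha\|+o^*(n).
\end{equation}

We also need a lower bound. Let $R=R(\delta/80)$. For $n\in G$, choose $i<R$ with $\|\bar\imath\alpha\|<\delta/80$. Then $d(0,\bar\imath)\leq\delta n/2+o^*(n)$, while $d(0,n-1)=e(n-1)\geq\delta n$. Hence
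\[
\sum_{k<R}d(\bar k-1,\bar k)\geq d(\bar\imath,n-1)\geq\delta n/2-o^*(n).
\]
For fixed $k$, apply Lemma~\ref{lem:ext} with $h=0$ and with $h=k$ to the set of words of $L_{n-k}$ whose last two letters differ. This shows that $d(\bar k-1,\bar k)=d(n-2,n-1)+o^*(n)$. Thus, with $\theta=\delta/(2R)$, every fixed $k$ satisfies
\begin{equation}\label{eq:lower}
d(\bar k-1,\bar k)\geq\theta n-o^*(n)\qquad(n\in G).
\end{equation}

Now fix $M\geq2$. For a word $v$ of length $M$, let $B(v)$ be the number of indices $i$ with $v_i\neq v_{i+1}$. Place the letter $v_i$ at the point $i\alpha$ of $\torus$, and let $V(v)$ be the number of changes of letter met in one turn around the circle. Let $v(w)$ denote the suffix of length $M$ of $w$. The $M$ arcs between neighbouring points have total length $1$, so \eqref{eq:upper} and \eqref{eq:lower} give, for $n\in G$,
\[
\sum_{w\in L_n}V(v(w))\leq40n+o^*(n),\qquad\sum_{w\in L_n}B(v(w))\geq(M-1)\theta n-o^*(n).
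\]
Note that $B(v)=0$ when $V(v)=0$. Since $G$ has positive upper density, there is therefore a word $v\in L_M$ with $V(v)\geq1$ and $B(v)\geq\lambda(M-1)V(v)$, where $\lambda=\theta/160$. As $B(v)\leq M-1$, it follows that
\[
V(v)\leq1/\lambda\qquad\text{and}\qquad B(v)\geq\lambda(M-1).
\]

So for every $M$ we have a step function $\psi_M$ with at most $1/\lambda$ jumps, such that the word $v^M=\psi_M(0)\cdots\psi_M((M-1)\alpha)$ is a factor of $y$ and $B(v^M)\geq\lambda(M-1)$. Pass to a subsequence along which the number of jumps is constant and each jump converges. Let $J$ be the set of limits. After a further extraction, there is a step function $\phi$ with jumps in $J$ such that, outside any given neighbourhood of $J$, $\psi_M=\phi$ for large $M$.

If $\phi$ were constant, equidistribution would give $B(v^M)=o(M)$. Hence $\phi$ is not constant. Finally, each factor of $x_\phi$ equals $\phi_k(t)$ for all $t$ in some arc $K$ such that the arcs $K+i\alpha$, $0\leq i<k$, avoid a neighbourhood of $J$. The orbit of $0$ visits $K$, so this factor occurs in $v^M$ for large $M$.
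\end{proof}

The constant $40$ was harmless in the last proof. The constant $2$ in \eqref{hyp} now forces $\phi$ to have only two jumps, and it leaves room for few other factors.

\begin{proposition}\label{prop:mass}
Assume \eqref{hyp}, and let $\phi$ be a nonconstant step function with $\Fac(x_\phi)\subseteq\Fac(y)$. Then, up to renaming letters, $\Fac(x_\phi)=\Fac(x_{\alpha,j})$ for some $j\geq1$. Moreover, the factors occurring infinitely often in $y$ are exactly those of $x_\phi$, and $p(n)=n+o(n)$.
\end{proposition}

\begin{proof}
Let $V\geq2$ be the number of jumps of $\phi$. Let $Q_M(n)$ be the number of $w\in L_n$ whose suffix of length $M$ is a factor of $x_\phi$. We claim that for every $\epsilon>0$ and all large $M$,
\begin{equation}\label{eq:mass}
Q_M(n)\leq(2/V+\epsilon)n+o^*(n).
\end{equation}

Fix $k\geq1$ with $\tau=\|k\alpha\|<\gamma(\phi)$. The set of $t$ with $\phi(t)\neq\phi(t+k\alpha)$ has measure $V\tau$. Let $\eta>0$ be small, and use Lemma~\ref{lem:special} to choose $m$ with $|Z_m|<\eta$. Call a position $i$ of a finite word $w$ \emph{active} if $m\leq i<|w|-k$, $w_i\neq w_{i+k}$, and neither $w[i-m,i-1]$ nor $w[i+k-m,i+k-1]$ is right special in $y$. By equidistribution, for large $M$ every factor of length $M$ of $x_\phi$ has at least $(V\tau-3\eta)M$ active positions.

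Let $n$ be large and let $i$ be one of the last $M$ positions, with $i+k<n$. Choose $h<R(\eta)$ with $\|(i-h)\alpha\|<\eta$, where $R(\eta)$ is as in the previous proof. If $i$ is active in $w\in L_n$, then $w_h$ differs from $w_i$ or from $w_{i+k}$. So $w[h,i]$ or $w[h,i+k]$ is a right $m$-regular mismatch. By Lemmas~\ref{lem:ext} and~\ref{lem:reg} and by \eqref{hyp}, the number of such $w$ is at most
\[
c(i-h)+c(i+k-h)+o^*(n)\leq2n(\tau+2\eta)+o^*(n).
\]
Summing over $i$ gives $(V\tau-3\eta)Q_M(n)\leq2n(\tau+2\eta)+o^*(n)$. For small $\eta$ this is \eqref{eq:mass}.

Since $Q_M(n)\geq p_{x_\phi}(n)\geq n+1$, we must have $V=2$. By Lemma~\ref{lem:cells}, either $p_{x_\phi}(n)=2n$ for large $n$, which contradicts \eqref{eq:mass}, or the shorter arc between the jumps has length $\|j\alpha\|$ for some $j\geq1$. This proves the first assertion.

Every factor of $x_\phi$ occurs infinitely often in $y$, because it occurs many times in each long factor of $x_\phi$. Suppose that some word $z\notin\Fac(x_\phi)$ also occurs infinitely often in $y$. Take $M\geq|z|$ such that \eqref{eq:mass} holds with $\epsilon=1/2$. Call a position $i$ of $y$ \emph{good} if $y[i,i+M-1]\in\Fac(x_\phi)$, and \emph{bad} otherwise. There are infinitely many bad positions and arbitrarily long intervals of good ones. So for each $n>M$ there is a bad position $b\geq n$ followed by $n$ good ones. Consider the words
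\[
y[b-r,b-r+n-1],\qquad0\leq r<n-M.
\]
In the word of index $r$, the last block of length $M$ outside $\Fac(x_\phi)$ starts at position $r$. Hence these words are distinct, they are not factors of $x_\phi$, and they are all counted by $Q_M(n)$. Thus $Q_M(n)\geq(n+1)+(n-M)$, contradicting \eqref{eq:mass}.

It follows that for each $M$ there are only finitely many bad positions, so $Q_M(n)=p(n)$ for large $n$. By \eqref{eq:mass}, $p(n)\leq n+o^*(n)$. Since $p$ is nondecreasing and $p(n)>n$, we conclude that $p(n)=n+o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor2}]
If the inequality holds outside a set of density zero, then \eqref{hyp} holds. Propositions~\ref{prop:find} and~\ref{prop:mass} then show that one of the two alternatives holds.

Conversely, the first alternative clearly implies the inequality. In the second, Lemma~\ref{lem:cells} gives
\[
0\leq c_y(n)-c_{x_{\alpha,j}}(n)\leq p_y(n)-p_{x_{\alpha,j}}(n)=o(n),
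\]
and the inequality follows from \eqref{eq:formula}. Proposition~\ref{prop:mass} then identifies the factors occurring infinitely often.
\end{proof}

\section{Asymptotic Cyclic Complexity Distinguishes Between Sturmian Words}

In this section we prove Theorem~\ref{theor1}. Let $x$ be Sturmian of slope $\alpha$. Renaming letters, we may assume that $\Fac(x)=\Fac(x_{\alpha,1})$. The following lemma shows that even finitely many misplaced letters create new classes at a positive proportion of lengths.

\begin{lemma}\label{lem:extra}
Suppose that $p_y(n)=o(n^2)$ and that the factors occurring infinitely often in $y$ are exactly those of $x$. Suppose also that, for some $k\geq1$, a word $z\notin\Fac(x)$ occurs in $y$ at a position at least $k-1$. Then $c_y(n)\geq c_x(n)+k\|\alpha\|/4$ on a set of positive lower density.
\end{lemma}

\begin{proof}
Let $\phi$ be the indicator function of $[0,\|\alpha\|)$ and put $\theta=\|\alpha\|/2$. By Lemma~\ref{lem:special}, choose $m$ with $|Z_m|<\theta$. For any letter $a$, the set of $t\notin Z_m$ with $\phi(t)\neq a$ has measure greater than $\theta$. For each $M$, all sufficiently late blocks of length $M$ in $y$ are factors of $x$. By equidistribution, it follows that for each fixed $i$ the set of $n$ for which $y[i,i+n]$ is a right $m$-regular mismatch has lower density at least $\theta$.

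Let $\nu(n)$ be the number of $i<k$ for which $y[i,i+n]$ is a right $m$-regular mismatch. The lower mean value of $\nu$ is at least $\theta k$, and $\nu(n)\leq k$. Hence $\nu(n)\geq\theta k/2$ on a set of lower density at least $\theta/2$.

Let $n$ be large. As $y$ is aperiodic, these $\nu(n)$ mismatches are distinct. By Lemma~\ref{lem:reg}, their prefixes $w=y[i,i+n-1]$ lie in distinct classes. None of these classes meets $\Fac(x)$. Indeed, the rotations $w^{(j)}$ with $1\leq j\leq n-m$ are not factors of $y$, while every other rotation contains $w[0,n-m-1]$, and hence contains $z$. Since $\Fac(x)\subseteq\Fac(y)$, we get $c_y(n)\geq c_x(n)+\nu(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor1}]
If $\Fac(x)\subseteq\Fac(y)$, then $0\leq c_y-c_x\leq p_y-p_x$. If a suffix of $y$ has the same factors as $x$, then $p_y-p_x$ is bounded. This gives the ``if'' direction of all three parts.

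Conversely, each of the three conditions on $c_y-c_x$, assumed outside a set of density zero, implies $c_y(n)-c_x(n)=o^*(n)$. By \eqref{eq:formula}, $y$ satisfies \eqref{hyp} and $c_y(n)$ is not $o(n)$. Propositions~\ref{prop:find} and~\ref{prop:mass} show that the second alternative of Theorem~\ref{theor2} holds for some $j$. Therefore
\[
2n\min(\|n\alpha\|,\|j\alpha\|)=2n\min(\|n\alpha\|,\|\alpha\|)+o^*(n).
\]
The integers $n$ with $\|n\alpha\|\geq\max(\|j\alpha\|,\|\alpha\|)$ form a set of positive density. Hence $\|j\alpha\|=\|\alpha\|$, that is, $j=1$. This proves part 1.

Suppose now that $c_y-c_x$ is bounded outside a set of density zero. By Lemma~\ref{lem:extra}, words outside $\Fac(x)$ cannot occur at arbitrarily large positions of $y$. So some suffix of $y$ has all its factors in $\Fac(x)$. By part 1, it contains every factor of $x$. This proves part 2.

Finally, if $c_y=c_x$ outside a set of density zero, then Lemma~\ref{lem:extra} with $k=1$ shows that every factor of $y$ is a factor of $x$. This proves part 3.
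\end{proof}

\section{The Limits of Rigidity}

\subsection{Words of Nearby or Smaller Cyclic Complexity}

\begin{proof}[Proof of Theorem~\ref{theor3}]
We may assume that $x=x_{\alpha,1}$ with $0<\alpha<1/2$. For $j\geq2$, the word $x_{\alpha,j}$ is uniformly recurrent and aperiodic, and it is not Sturmian by Lemma~\ref{lem:cells}. For part 1, choose $j\geq2$ such that $\|j\alpha\|$ is within $\epsilon/3$ of $\alpha$, and apply \eqref{eq:formula}.

For part 2, let $a=\lfloor1/\alpha\rfloor\geq2$. The maximal runs of zeros in $x$ have length $a-1$ or $a$. Define a binary word $y$ by setting $y_i=1$ if and only if $x[i,i+a-1]=0^a$. This condition says that $i\alpha$ lies in the arc $[\alpha,1-(a-1)\alpha)$, whose length is $1-a\alpha=\|a\alpha\|$. So $y$ has the same factors as $x_{\alpha,a}$.

Call the positions of the letter $1$ in $y$ \emph{marks}. If $t$ is a mark, then $x[t-1,t+a]=10^a1$. Marks are thus more than $a$ apart, and $c_y(n)\leq2\leq c_x(n)$ for $n\leq a$.

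Let $n>a$. Given a circular binary word $W$ of length $n$ which contains a $1$, define a circular word $\Phi(W)$ of the same length as follows. In each maximal run of at least $a$ zeros of $W$, put a $1$ at the starting positions of the first and of the last occurrence of $0^a$. Put $0$ everywhere else. The map $\Phi$ is well defined on conjugacy classes. It is enough to show that every class of $y$ is the image under $\Phi$ of a class of $x$.

Take an occurrence $y[i,i+n-1]$ of a factor, with $i$ larger than the first mark. Let $t_0<t_1<\cdots<t_{k+1}$ be consecutive marks such that $t_0<i\leq t_1$ and $t_k<i+n\leq t_{k+1}$, where $k\geq0$. The class of this factor is the circular word with ones at $t_1,\ldots,t_k$ modulo $n$. We find a factor $W$ of $x$ whose image is this circular word.

\medskip

\emph{Case 1: $t_k\leq t_0+n$.} Take $W=x[t_0+a,t_0+a+n-1]$. It begins with $1$, so closing it into a circle does not join two runs of zeros. Its occurrences of $0^a$ start at the marks in $[t_0+a,t_0+n]$, which are exactly $t_1,\ldots,t_k$.

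\medskip

\emph{Case 2: $t_k>t_0+n$ and $t_k-t_1<n-a$.} Take $W=x[t_k+a-n+1,t_k+a]$. It ends with $1$, and it starts after $t_0$ and no later than $t_1$. Again no runs are joined, and its occurrences of $0^a$ start exactly at $t_1,\ldots,t_k$.

\medskip

\emph{Case 3: $t_k>t_0+n$ and $t_k-t_1=n-\ell$ with $1\leq\ell\leq a$.} Take $W=x[t_1,t_1+n-1]$. It begins with $0^a1$ and ends with $10^\ell$. On the circle these two runs merge into a run of length $a+\ell$. Its first and last occurrences of $0^a$ start at $t_k$ and at $t_k+\ell\equiv t_1\pmod n$. The other occurrences of $0^a$ in $W$ start at $t_2,\ldots,t_{k-1}$.

\medskip

In each case $\Phi(W)$ is the required class. Hence $c_y(n)\leq c_x(n)$.
\end{proof}

\subsection{Non-Recurrent Words}

Parts 1 and 2 of Theorem~\ref{theor1} describe different sets of words. Words with $p(n)/n\to1$ were studied by Aberkane \cite{Ab}. The following example suffices here.

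\begin{example}
\rm Let $x$ be Sturmian, and let $z$ be the infinite word whose prefixes are the left special factors of $x$. Infinitely many prefixes $w$ of $z$ are bispecial, and for each of them only one of $0w$, $1w$ is right special. So there are letters $a,b$ such that $wb\in\Fac(x)$ and $awb\notin\Fac(x)$ for infinitely many prefixes $w$ of $z$.

The word $az$ can be extended indefinitely to the left while keeping its factors in $\Fac(x)$. By uniform recurrence, for each such $w$ there is a word $g(w)$, beginning with $wb$ and ending with $a$, such that $\Fac(g(w)z)\subseteq\Fac(x)$. Choose such prefixes $w_1,w_2,\ldots$ with $|w_k|\geq k\,|g(w_1)\cdots g(w_{k-1})|$, and let
\[
y=g(w_1)g(w_2)g(w_3)\cdots.
\]
Then $\Fac(x)\subseteq\Fac(y)$. Let $|w_k|<n\leq|w_{k+1}|$. A factor of length $n$ starting inside $g(w_i)$, with $i\geq k$, lies in $g(w_i)w_{i+1}$ and is a factor of $x$. Hence $p_y(n)\leq n+1+n/k$, and so $c_y(n)=c_x(n)+o(n)$. However, $y$ contains $aw_kb$ for every $k\geq2$. Thus no suffix of $y$ has the same factors as $x$.
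\end{example}

\subsection{Words of Linear Complexity}

We end with the question from \cite{CFSZ} mentioned in the introduction.

\begin{proposition}
Let $x\in\{0,1\}^{\mathbb N}$ be Sturmian, and let $y$ and $y'$ be its images under the morphisms $a\mapsto a2344$ and $a\mapsto a2443$, where $a\in\{0,1\}$. Then $y$ and $y'$ are uniformly recurrent, aperiodic and of linear factor complexity, and $c_y=c_{y'}$. Their languages are not related by renaming letters, with or without reversal.
\end{proposition}

\begin{proof}
The first three properties are inherited from $x$. In both words, $4$ is the only letter whose square occurs. It is adjacent to three other letters in $y$ and to two in $y'$, which proves the last assertion.

We compute the cyclic complexity of either word at $n=5k+r$, where $0\leq r<5$. If $r=0$, then every factor of length $n$ is conjugate to the image of a factor of length $k$ of $x$, as in \cite[Section 5.1]{CFSZ}. Two such images are conjugate exactly when their preimages are. So the value is $c_x(k)$.

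Let $r\neq0$. The \emph{skeleton} of a factor is obtained by replacing $0$ and $1$ by a symbol $\star$. It depends only on the \emph{phase}, that is, on the starting position modulo $5$. For $r=2,3$, the five skeletons have distinct Parikh vectors. For $r=1,4$, exactly two phases give the same Parikh vector. These phases are consecutive, and the corresponding factors are conjugate by moving a letter $4$ from one end to the other.

Two conjugate factors of the same phase are equal. This is clear if the skeleton has at most one $\star$. Otherwise, on the circle, exactly one of the distances between consecutive symbols $\star$ differs from $5$, so no nontrivial rotation preserves the skeleton.

Each Parikh vector of a skeleton thus contributes $p_x(k)$ or $p_x(k+1)$ classes, according to its number of symbols $\star$. For both words the total is $\lambda\,p_x(k+1)+\mu\,p_x(k)$, where $(\lambda,\mu)=(1,3),(2,3),(3,2),(3,1)$ for $r=1,2,3,4$ respectively.
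\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} A.~Aberkane, Words whose complexity satisfies $\lim p(n)/n=1$, Theoret. Comput. Sci. 307 (2003) 31--46.

\bibitem{AB} P.~Alessandri, V.~Berth\'e, Three distance theorems and combinatorics on words, Enseign. Math. 44 (1998) 103--132.

\bibitem{BS} J.~P.~Bell, J.~Shallit, Lie complexity of words, arXiv:2102.03821 (2021).

\bibitem{CFSZ} J.~Cassaigne, G.~Fici, M.~Sciortino, L.~Q.~Zamboni, Cyclic complexity of words, J. Combin. Theory Ser. A 145 (2017) 36--56.

\bibitem{CPZ} \'E.~Charlier, S.~Puzynina, L.~Q.~Zamboni, On a group theoretic generalization of the Morse-Hedlund theorem, arXiv:1505.03848 (2015).

\bibitem{DF} A.~De~Luca, G.~Fici, On the Lie complexity of Sturmian words, arXiv:2206.00995 (2022).

\bibitem{FW} N.~J.~Fine, H.~S.~Wilf, Uniqueness theorems for periodic functions, Proc. Amer. Math. Soc. 16 (1965) 109--114.

\bibitem{KR} C.~Krawchuk, N.~Rampersad, Cyclic complexity of some infinite words and generalizations, Integers 18A (2018) \#A12.

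\bibitem{LPV} M.~Launer, S.~Puzynina, E.~Voloshinova, On possible values of the group complexity function of infinite words, arXiv:2607.07620 (2026).

\bibitem{Lo} M.~Lothaire, Algebraic Combinatorics on Words, Cambridge University Press, 2002.

\bibitem{MH38} M.~Morse, G.~A.~Hedlund, Symbolic dynamics, Amer. J. Math. 60 (1938) 815--866.

\bibitem{MH40} M.~Morse, G.~A.~Hedlund, Symbolic dynamics II. Sturmian trajectories, Amer. J. Math. 62 (1940) 1--42.

\bibitem{Ro} G.~Rote, Sequences with subword complexity $2n$, J. Number Theory 46 (1994) 196--213.

\bibitem{Sh} J.~Shallit, Proof of a conjecture of Krawchuk and Rampersad, arXiv:2301.11473 (2023).

\end{thebibliography}

\end{document}
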